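\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Vanishing discount with nonconvex coupling]{The vanishing discount
problem for monotone systems of Hamilton-Jacobi equations with nonconvex
coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{systems of Hamilton-Jacobi equations, vanishing discount,
nonconvex coupling}
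\subjclass[2010]{35B40, 35F50, 49L25}

\begin{document}

\begin{abstract}
Ishii and Jin proved the full convergence in the vanishing discount limit for
monotone systems whose Hamiltonians are jointly convex in the gradient and the
unknown. We prove it under a weaker, local condition of exponential convexity.
The condition covers $C^2$ couplings whose off-diagonal derivatives are either
negative or identically zero, and for a single equation it asks only for
convexity in the gradient. For a class of systems of two equations we show that
it is also necessary. A polynomial example shows that it cannot be replaced by
smoothness and irreducibility of the coupling. Finally, in the convex case, we
prove that the rescaled solutions converge even if the limit system has no
solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\I=\{1,\dots,m\}$ and let $H_i$, $i\in\I$, be continuous functions on
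$\T^n\times\R^n\times\R^m$, where $\T^n$ is the flat torus. This paper deals
with the weakly coupled system
\begin{equation}\tag{P$_\gl$}\label{P}
\gl v_i^\gl+H_i(x,Dv_i^\gl,v^\gl)=0\quad\text{in }\T^n,\ i\in\I,
\end{equation}
abbreviated to $\gl v^\gl+H[v^\gl]=0$ and understood in the viscosity sense.
The question is whether the whole family $(v^\gl)_{\gl>0}$ converges as
$\gl\to0+$.

For one equation with a convex Hamiltonian $H(x,p)$, the affirmative answer is
due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. It was extended to
linearly coupled systems by Davini and Zavidovique \cite{DZ} and Ishii
\cite{I1}, and to nonlinear coupling by Ishii and Jin \cite{IJ}. The main
theorem of \cite{IJ} gives uniform convergence under the following four
hypotheses.
\begin{itemize}
\item[(H1)] $H_i(x,p,u)\to\infty$ as $|p|\to\infty$, uniformly for $x\in\T^n$
and bounded $u$.
\item[(H2)] $H_i(x,p,u)$ is convex in $(p,u)\in\R^n\times\R^m$.
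\item[(H3)] $H_i(x,p,u)\ge H_i(x,p,v)$ whenever $u_i-v_i=\max_j(u_j-v_j)\ge0$.
\item[(H4)] The system (P$_0$) has a solution in $C(\T^n)^m$.
\end{itemize}

Convexity in $p$ cannot be dropped, by an example of Ziliotto \cite{Zi}.
Convexity in $u$ is described in \cite{IJ} as a technical restriction. Later,
Ishii \cite{I2,I3} showed that it cannot simply be deleted either: convergence
fails for certain systems of two equations whose coupling is Lipschitz
continuous but not $C^1$. These results leave undecided most couplings, among
them smooth strictly monotone ones that are not convex. Nonconvex dependence on
the unknown has been treated for scalar equations such as
$H(x,Dv,\gl v)=c$; see \cite{GMT,CCIZ,CFZZ,NZ}. There the dependence on the
unknown disappears in the limit, whereas in \eqref{P} it persists.

We replace (H2) by the condition below, in which $Q_R$ is the set of $(p,u)$
with $|p|\le R$ and $\max_j|u_j|\le R$.
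\begin{itemize}
\item[(H2$'$)] For each $R>0$ there is $\gk>0$ such that, for all $x$ and $i$
and each fixed value of $u_i$, the restriction of $H_i(x,\cdot,\cdot)$ to $Q_R$
is a convex function of the variables $p$ and $s_j=e^{\gk u_j}$, $j\ne i$.
\end{itemize}
Our main result, Theorem \ref{main}, states that $v^\gl$ converges uniformly
under (H1), (H2$'$), (H3) and (H4). In the presence of (H3), condition (H2$'$)
holds in each of the following cases (see Proposition \ref{suff}).
\begin{itemize}
\item[(1)] $H$ satisfies (H2). Thus the theorem of \cite{IJ} is included.
\item[(2)] $m=1$ and $H$ is convex in $p$. Nothing is then required of the
dependence on $u$ beyond continuity and monotonicity.
\item[(3)] $H_i=G_i(x,p)+B_i(x,u)$, where $G_i$ is convex in $p$, the
derivatives $D_uB_i$ and $D_u^2B_i$ are continuous, and each
$\partial B_i/\partial u_j$, $j\ne i$, is either everywhere negative or
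identically zero.
\item[(4)] $H_i\in C^2$, $D_p^2H_i>0$, and each $\partial H_i/\partial u_j$,
$j\ne i$, is either everywhere negative or identically zero.
\end{itemize}

Two further results show that there is little room for improvement. Theorem
\ref{iff} concerns two equations with coupling terms $B(v_1-v_2)$ and
$v_2-v_1$, where $B$ is any nondecreasing locally Lipschitz function. It says
that convergence holds for all convex coercive Hamiltonians satisfying (H4)
\emph{if and only if} $B$ has the property required by (H2$'$). In particular,
$C^2$ cannot be lowered to $C^{1,\alpha}$, $\alpha<1$, in (3). Theorem
\ref{irr} shows that the sign condition in (3) cannot be weakened to
irreducibility of the matrix $D_uB$, even for polynomial $B$. These are
statements about classes of systems; an individual system may of course
converge without satisfying (H2$'$).

Hypothesis (H4) is necessary for the convergence of $v^\gl$. In Theorem
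\ref{resc} we show that, under (H1)--(H3) alone, $\gl v^\gl$ still converges
uniformly.

The convergence proofs in \cite{DFIZ,DZ,I1,IJ} rest on Mather measures, and so
does the short proof of the theorem of \cite{DFIZ} recently given by Ni and
Zavidovique \cite{NZ}. We use no measures. We interpolate between a solution of
(P$_0$) and one discounted solution, after the classical Hopf--Cole change of
unknown $v\mapsto e^{\gk v}$, and apply the comparison principle.

Section 2 collects basic facts and gives a criterion for (H2$'$). Section 3
contains the convergence theorem and a formula for the limit. Sections 4 and 5
are devoted to necessity and to irreducible coupling, and Section 6 to the case
where (H4) is not assumed.

\section{Preliminaries}

Inequalities between vectors are componentwise, $\one=(1,\dots,1)$, and
$\|u\|=\max_{x,i}|u_i(x)|$. We quote the following from
\cite[Lemma 1 and Theorem 2]{IJ}; it is based on \cite{IK}.

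\begin{theorem}\label{basic}
Assume \emph{(H1)} and \emph{(H3)}.

\noindent\emph{(i)} $H_i(x,p,u+a\one)$ is nondecreasing in $a\in\R$, and
$H_i(x,p,u)$ is nonincreasing in $u_j$ for $j\ne i$.

\noindent\emph{(ii)} For $\gl>0$, \eqref{P} has a unique solution
$v^\gl\in\Lip(\T^n)^m$. It lies above every continuous subsolution and below
every continuous supersolution.
\end{theorem}

We also use some standard facts (see \cite{BCD}). Sub- and supersolutions are
stable under uniform convergence. Under (H1), a continuous subsolution of
$H[u]\le g$, with $g$ continuous, is Lipschitz continuous, with a constant
depending only on $H$ and on bounds for $\|u\|$ and $\|g\|$. If $H$ is convex in
$p$, as it is under (H2$'$), then a Lipschitz function satisfies $H[u]\le g$ in
the viscosity sense exactly when it does so almost everywhere.

\begin{lemma}\label{bound}
Assume \emph{(H1)} and \emph{(H3)}, and let $w$ solve \emph{(P$_0$)}. Then
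$\|v^\gl-w\|\le\|w\|$ for all $\gl>0$. The family $(v^\gl)_{0<\gl\le1}$ is
equi-Lipschitz, and its accumulation points as $\gl\to0$ solve \emph{(P$_0$)}.
\end{lemma}

\begin{proof}
By Theorem \ref{basic} (i), $w-\|w\|\one$ is a subsolution and $w+\|w\|\one$ is
a supersolution of \eqref{P}. The claims follow from comparison and the facts
just recalled.
\end{proof}

\begin{lemma}\label{max}
Assume \emph{(H1)}, \emph{(H3)} and $H(x,p,u+a\one)=H(x,p,u)$ for all $a\in\R$.
Let $\varphi$ be a locally Lipschitz supersolution of $H[\varphi]\ge g$ in an
open set $U$, with $g$ continuous. If $v^\gl_j(y)-\varphi_j(y)$ attains its
maximum over $(y,j)\in U\times\I$ at $(x,i)$, then
$\gl v_i^\gl(x)+g_i(x)\le0$.
\end{lemma}

\begin{proof}
Adding a multiple of $\one$ to $\varphi$, we may assume that the maximum is $0$.
Maximize $v_i^\gl(y)-\varphi_i(z)-|y-z|^2/\ep-|z-x|^2$ near $(x,x)$ and let
$\ep\to0$. The gradients of the test functions stay bounded, because $v^\gl$ is
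Lipschitz. We obtain $p\in\R^n$ with
\[
\gl v_i^\gl(x)+H_i(x,p,v^\gl(x))\le0,\qquad H_i(x,p,\varphi(x))\ge g_i(x).
\]
By (H3), $H_i(x,p,v^\gl(x))\ge H_i(x,p,\varphi(x))$.
\end{proof}

A convex function that is nonincreasing in some of its variables remains convex
when concave functions are substituted for those variables. Hence, under (H3),
if (H2$'$) holds on $Q_R$ with some $\gk$, it holds with every larger $\gk$.
The same remark leads to the following criterion.

\begin{proposition}\label{suff}
Assume \emph{(H1)} and \emph{(H3)}. Suppose that there are sets
$J_i\subset\I\setminus\{i\}$, possibly empty, and for each $R>0$ constants
$C,\delta>0$, such that on $\T^n\times Q_R$, for every $i$,

\noindent\emph{(a)} $H_i+C\sum_{j\in J_i}u_j^2$ is convex in
$(p,(u_j)_{j\ne i})$;

\noindent\emph{(b)} $H_i+\delta u_j$ is nonincreasing in $u_j$ for each
$j\in J_i$.

\noindent Then \emph{(H2$'$)} holds, with $\gk=8C/\delta$.
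\end{proposition}

\begin{proof}
Convexity on a convex set is a local property, so it is enough to work where
$|u_j-\bar u_j|<\delta/(8C)$ for all $j$, with $\bar u$ fixed. Put
$q_j(t)=C(t-\bar u_j)^2+\delta t/2$. In this region $\delta/4<q_j'<3\delta/4$.
Thus $H_i+\sum_{j\in J_i}q_j(u_j)$ is convex in $(p,(u_j)_{j\ne i})$ and
nonincreasing in each $u_j$, $j\ne i$. Since $u_j=\gk^{-1}\log s_j$ is concave
in $s_j$, this function is convex in $(p,(s_j)_{j\ne i})$. Moreover,
$q_j''=2C\le\gk q_j'$, which means that $q_j(u_j)$ is concave in $s_j$.
Subtracting $\sum_{j\in J_i}q_j(u_j)$ therefore preserves the convexity.
\end{proof}

Cases (1) and (2) of the introduction correspond to $J_i=\emptyset$. In cases
(3) and (4) we take for $J_i$ the set of those $j\ne i$ for which the derivative
in $u_j$ is negative; then (a) and (b) hold by compactness.

\section{A convergence result for the vanishing discount problem}

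\begin{theorem}\label{main}
Assume \emph{(H1)}, \emph{(H2$'$)}, \emph{(H3)} and \emph{(H4)}. Then, as
$\gl\to0+$, the solutions $v^\gl$ of \eqref{P} converge in $C(\T^n)^m$ to a
solution $v^0$ of \emph{(P$_0$)}.
\end{theorem}

The theorem follows from an estimate that carries information from one discount
factor to all smaller ones.

\begin{proposition}\label{key}
Assume \emph{(H1)}, \emph{(H2$'$)} and \emph{(H3)}, and let $w\in C(\T^n)^m$ be
a subsolution of \emph{(P$_0$)}. There is a constant $C$, depending only on $H$
and $\|w\|$, with the following property. If $\ep,\mu\in(0,1]$ and
$\phi\in C(\T^n)^m$ satisfy
\begin{equation}\label{adm}
\|\phi-w\|\le\ep\quad\text{and}\quad H[\phi]\le\mu(\ep\one-w)\ \text{ in }\T^n,
\end{equation}
then $v^\gl\ge w-C\ep\one$ for all $\gl\in(0,\mu]$.
\end{proposition}

\begin{proof}
Choose $R\ge\|w\|+3$, depending only on $H$ and $\|w\|$, that bounds the
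Lipschitz constants of all the $w_i$ and $\phi_i$. Let $\gk$ be given by
(H2$'$). Put $\theta=\gl/\mu\in(0,1]$ and define $\psi\in\Lip(\T^n)^m$ by
\[
e^{\gk\psi_i}=(1-\theta)e^{\gk w_i}+\theta e^{\gk\phi_i}\qquad(i\in\I).
\]
Then $\psi_i$ lies between $w_i$ and $\phi_i$.

Fix $i$ and a point $x$ at which $w$ and $\phi$ are differentiable. All the
functions below are evaluated at $x$. Set
\[
\alpha=\theta e^{\gk(\phi_i-\psi_i)}\in[0,1],\quad\text{so that}\quad
1-\alpha=(1-\theta)e^{\gk(w_i-\psi_i)}.
\]
From the definition of $\psi$ we get, for every $j$,
\begin{equation}\label{mix}
\begin{aligned}
D\psi_i&=(1-\alpha)Dw_i+\alpha D\phi_i,\\
e^{\gk(\psi_j-\psi_i)}&=(1-\alpha)e^{\gk(w_j-w_i)}
+\alpha e^{\gk(\phi_j-\phi_i)}.
\end{aligned}
\end{equation}
Let $r=w_i-\ep$, and write $\tilde u=u+(r-u_i)\one$ for $u\in\R^m$. The vectors
$\tilde w,\tilde\phi,\tilde\psi$ have the same $i$-th entry $r$, and all their
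entries lie in $[-R,R]$. By \eqref{mix},
$e^{\gk\tilde\psi_j}=(1-\alpha)e^{\gk\tilde w_j}+\alpha e^{\gk\tilde\phi_j}$.
Using (H2$'$), and then Theorem \ref{basic} (i) together with
$r\le\min\{w_i,\phi_i\}$, we find that
\begin{align*}
H_i(x,D\psi_i,\tilde\psi)
&\le(1-\alpha)H_i(x,Dw_i,\tilde w)+\alpha H_i(x,D\phi_i,\tilde\phi)\\
&\le(1-\alpha)H_i(x,Dw_i,w)+\alpha H_i(x,D\phi_i,\phi)\\
&\le\alpha\mu(\ep-w_i)=\gl e^{\gk(\phi_i-\psi_i)}(\ep-w_i).
\end{align*}
Since $|\phi_i-\psi_i|\le\ep\le1$, we have
$|e^{\gk(\phi_i-\psi_i)}-1|\le e^\gk\ep$. The last expression is therefore at
most $\gl(C_1\ep-w_i)$, where $C_1=e^\gk(1+\|w\|)\ge1$.

Now let $u=\psi-(C_1+1)\ep\one$. Then $u_i\le w_i-C_1\ep\le r$, so
$u=\tilde\psi-a\one$ for some $a\ge0$. Hence
\[
H_i(x,Du_i,u)\le H_i(x,D\psi_i,\tilde\psi)\le\gl(C_1\ep-w_i)\le-\gl u_i.
\]
This holds for every $i$ and almost every $x$, so $u$ is a subsolution of
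\eqref{P}. By comparison, $v^\gl\ge u\ge w-(C_1+2)\ep\one$.
\end{proof}

Denote by $\cW$ the set of subsolutions $w$ of (P$_0$) such that, for every
$\ep\in(0,1]$, condition \eqref{adm} holds for some $\mu\in(0,1]$ and some
$\phi\in C(\T^n)^m$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bound}, it suffices to show that $(v^\gl)$ has only one
accumulation point as $\gl\to0$. Let $w$ be such a point. Given $\ep\in(0,1]$,
there is $\mu\in(0,1]$ with $\|v^\mu-w\|\le\ep$, and then
$H[v^\mu]\le-\mu v^\mu\le\mu(\ep\one-w)$. Thus $w\in\cW$. On the other hand,
Proposition \ref{key} shows that every accumulation point lies above every
element of $\cW$. So any two accumulation points are equal.
\end{proof}

The argument also identifies the limit.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, $v^0$ is the largest element of
$\cW$.
\end{corollary}

Condition \eqref{adm} plays here the role that the integral constraints against
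Mather measures play in \cite{DFIZ,IJ}.

\section{Necessity of exponential convexity}

Let $B:\R\to\R$ be nondecreasing and locally Lipschitz continuous, and consider
\begin{equation}\label{two}
\begin{cases}
\gl v_1+G_1(x,Dv_1)+B(v_1-v_2)=0,\\
\gl v_2+G_2(x,Dv_2)+v_2-v_1=0
\end{cases}\quad\text{in }\T^n.
\end{equation}
This system satisfies (H3). We call $B$ \emph{$\gk$-convex} on an interval $J$
if $B(t)$, $t\in J$, is a convex function of $e^{-\gk t}$. Equivalently,
$B''+\gk B'\ge0$ in the sense of distributions.

\begin{theorem}\label{iff}
The following statements are equivalent.

\noindent\emph{(a)} On every bounded interval, $B$ is $\gk$-convex for some
$\gk>0$.

\noindent\emph{(b)} For every $n$ and all continuous $G_1,G_2$, convex and
coercive in $p$, such that \eqref{two} is solvable for $\gl=0$, the solutions of
\eqref{two} converge uniformly as $\gl\to0+$.

\noindent\emph{(c)} Statement \emph{(b)} holds for $n=1$.
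\end{theorem}

If $B'$ is bounded below by a positive constant, then (a) means that $B$ is
locally semiconvex. Hence (b) fails when $B'(t)=1+e^{-|t|^\alpha}$ with
$0<\alpha<1$, although $B\in C^{1,\alpha}$ and $1<B'\le2$. It also fails for
$B(t)=t^3$. The example of \cite{I3} has the form \eqref{two}, up to inessential
changes, with one specially built $B$ and with constant solutions. For a general
$B$, the oscillation has to be produced by the dependence on $x$.

Condition (a) gives (H2$'$), so (a) implies (b) by Theorem \ref{main}. Clearly
(b) implies (c). In the rest of this section we assume that (a) fails and
construct a counterexample to (c).

By compactness, there is $t_*\in\R$ such that $B$ is not $\gk$-convex on any
neighborhood of $t_*$, for any $\gk$. Let $\Lambda\ge1$ be a Lipschitz constant
of $B$ on $[t_*-3,t_*+3]$, and write
\[
\Psi(t,d)=B(t)-B(t-d).
\]

\begin{lemma}\label{defect}
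For all $\gk>0$ and $\delta\in(0,1]$ there exist $\bar t$ with
$|\bar t-t_*|<\delta$, $a\in(0,\Lambda]$ and $h\in(0,1]$ such that

\noindent\emph{(i)} $\Psi(\bar t,d)\ge ad+\frac12a\gk d^2$ for $0\le d\le h$;

\noindent\emph{(ii)} there are $t>\bar t$, arbitrarily close to $\bar t$, with
$\Psi(t,d)\le ad$ for $0\le d\le t-\bar t$.
\end{lemma}

\begin{proof}
On $(t_*-\delta,t_*+\delta)$, regard $B$ as a nonincreasing function of
$e^{-\gk t}$. It is not convex, so it exceeds one of its chords somewhere. By
monotonicity, this chord has negative slope. The difference between the function
and the chord has an interior maximum, say at $e^{-\gk\bar t}$. Hence, for some
$a>0$ and $h\in(0,1]$,
\[
\Psi(\bar t,d)\ge a\gk^{-1}(e^{\gk d}-1)\quad\text{for }|d|\le h.
\]
Taking $d\ge0$ gives (i) and $a\le\Lambda$. Taking $d=-\ep<0$ gives
$B(\bar t+\ep)<B(\bar t)+a\ep$. So the minimum of $B(t)-at$ over
$[\bar t,\bar t+\ep]$ is attained at a point $t>\bar t$, and this point
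satisfies (ii).
\end{proof}

We first work on the real line, with variable $y$, and transfer the result to
the circle afterwards. Put $T=|t_*|+1$ and $M=2T+3$. Fix a nonnegative
$F\in C^1(\R)$, supported in $[-2,1]$, with $F\ge M(1+3\Lambda)$ on $[-1,0]$.
Let $(t_0,a_0,h_0)$ be a triple given by Lemma \ref{defect} for $\gk=\delta=1$,
and set
\[
N=T+\max F,\qquad A=(1+a_0^{-1})\max F.
\]
We shall choose $E,t\in C^1(\R)$ and $\alpha\in C(\R)$ such that
\begin{equation}\label{data}
\begin{gathered}
E\ge3,\qquad E'\le E-2,\qquad 0<\alpha\le\Lambda,\qquad |t-t_*|\le1,\\
(E,\alpha,t)=(3,\Lambda,t_0)\quad\text{on }(-\infty,1].
\end{gathered}
\end{equation}
Given these, let
\[
c=\frac{\alpha E+1}{E-1-E'},\quad\text{so that}\quad 0<c\le\alpha E+1,
\]
and define $\cA=(\cA_1,\cA_2)$ by
\[
\cA_1[z]=(cz_1')_+-\Psi(t,z_2-z_1),\qquad \cA_2[z]=-z_2'+z_2-z_1.
\]
Define also $\chi\in C^1((-1,\infty))^2$ by $\chi_1=\chi_2-E$ and
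\[
\chi_2(y)=2y+\frac{y^2}{1+y}\quad(y\le0),\qquad
\chi_2(y)=\int_0^y(E-1)\quad(y\ge0).
\]
For $y\ge0$ we have $c\chi_1'=\alpha E+1$ and $-\chi_2'+E=1$. For $y\le0$ we
have $E=3$ and $\chi_2'\le2$. It follows that, for $\mu>0$,
\begin{equation}\label{lyap}
\cA[M\mu\chi]\ge\mu(M-F)\one\quad\text{wherever}\quad
\Psi(t,M\mu E)\le\alpha M\mu E.
\end{equation}

\begin{lemma}\label{line}
There exist $E,\alpha,t$ satisfying \eqref{data}, positive sequences
$\mu_k,\gl_k\to0$, numbers $Y_k\ge1$ and continuous, piecewise $C^1$ functions
$\phi^k:\R\to\R^2$, $k\ge1$, with the following properties.

\noindent\emph{(i)} $\cA[M\mu_k\chi]\ge\mu_k(M-F)\one$ on $(-1,Y_k]$, and
$M\mu_k\chi_i(Y_k)>2N$ for $i=1,2$.

\noindent\emph{(ii)} $\cA[\phi^k]\le\gl_k(1-F)\one$ almost everywhere in $\R$.

\noindent\emph{(iii)} The functions $\phi_1^k,\phi_2^k$ are nondecreasing,
vanish near $-\infty$, and are equal to the same constant, at most $2^{-k}$,
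near $+\infty$. Moreover, $(1+c)(\phi_i^k)'\le10\Lambda2^{-k}$.

\noindent\emph{(iv)} $t'$ is integrable, and $(1+c)t'\to0$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
We proceed by induction. At the start of stage $k$, the functions are defined on
a half-line $(-\infty,Z]$ and equal $(3,\Lambda,t_{k-1})$ near $Z$, where
$|t_{k-1}-t_*|\le2^{1-k}$. In addition, there is $d_0\in(0,1]$ such that
\begin{equation}\label{ind}
\Psi(t(y),d)\le\alpha(y)d\quad\text{for }0\le d\le d_0,\ y\le Z.
\end{equation}
For $k=1$ this holds with $Z=1$.

\emph{Step 1: the number $\mu_k$.} Choose $\mu_k\in(0,1/k]$ with
$M\mu_k\max_{y\le Z}E\le d_0$. Continue $E,\alpha,t$ as constants up to a point
$Y_k>Z$ so large that $M\mu_k\chi_1(Y_k)>2N$; this is possible because
$\chi_2'\ge2$ for $y\ge0$. Then (i) follows from \eqref{lyap} and \eqref{ind}.

\emph{Step 2: the constants.} Put $\ep=2^{-k}$, $y_0=Y_k+3$ and
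$\rho=2Ae^{y_0+4}$. Choose $\gk$ so large that
\begin{equation}\label{kappa}
2\tau-\tfrac12\gk\ep\tau^4\le\frac1{2(1+\Lambda)\rho}
\quad\text{for }0\le\tau\le1.
\end{equation}
Let $(\bar t,a,h)$ be given by Lemma \ref{defect} for this $\gk$ and
$\delta=\ep/2$, and put $b=1+1/a$. Take $\ell\ge3$ so large that
$\ep/\ell\le\min\{h,h_0\}$ and
\[
2+\Lambda\max_{y\le Y_k}E\le5\Lambda\ell.
\]
Set $\gl_k=\ep/(\rho b\ell^2)$. Finally, choose $t_k$ as in Lemma \ref{defect}
(ii), with $t_k-\bar t\le\gl_k/(4\Lambda)$. Then $|t_k-t_*|\le\ep$ and
\begin{equation}\label{low}
\Psi(t_k,d)\ge ad+\tfrac12a\gk d^2-\tfrac12\gl_k\quad\text{for }0\le d\le h.
\end{equation}

\emph{Step 3: the coefficients.} Define $y_1$ by $e^{y_1-y_0}=1+b(\ell+2)$. Let
$\tilde E$ be the Lipschitz function that equals $2+e^{y-y_0}$ on $[y_0,y_1]$,
has slope $-b$ on $[y_1,y_1+\ell+2]$, and equals $3$ elsewhere. For $y\ge Y_k$,
let $E$ be the convolution of $\tilde E$ with a mollifier supported in $[-1,1]$.
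The inequalities $E\ge3$ and $E'\le E-2$ are inherited from $\tilde E$, and
$E=3$ on $[Y_k,y_0-1]$ and for $y\ge y_1+\ell+3$.

On $[Y_k,Y_k+1]$, let $t$ pass from $t_{k-1}$ to $t_k$ with
$|t'|\le2|t_k-t_{k-1}|\le6\ep$, and keep $\alpha=\Lambda$. Afterwards keep
$t=t_k$. Let $\alpha$ decrease to $a$ on $[Y_k+1,y_0-1]$, remain equal to $a$ up
to $y_1+\ell+3$, and return to $\Lambda$ on the next unit interval. The new
value of $Z$ is $y_1+\ell+5$. By the choice of $t_k$, \eqref{ind} holds again
with a smaller $d_0$. Since $c=(3\Lambda+1)/2$ wherever $t'\ne0$, the completed
construction satisfies (iv).

Put $q=y_1+1$. On $[q,q+\ell]$ we have $E'=-b$, and so
\[
c=\frac{aE+1}{E+1/a}=a\quad\text{on }[q,q+\ell].
\]
On $[y_0-1,q+\ell]$ we have $c\le aE+1\le3a+(1+a)(\ell+2)+1$. With the choice of
$\ell$, this gives
\begin{equation}\label{cbound}
1+c\le5\Lambda\ell\quad\text{on }(-\infty,q+\ell].
\end{equation}

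\emph{Step 4: the function $\phi=\phi^k$.} Let $\zeta(y)=(e^{y+3}-1)_+$ and
\[
d(y)=\begin{cases}
\dfrac{\ep\,\zeta(y)}{\ell\,\zeta(q)}&\text{if }y\le q,\\[8pt]
\dfrac\ep\ell\,\tau^2,\ \text{ where }\tau=\dfrac{(q+\ell-y)_+}{\ell},
&\text{if }y\ge q.
\end{cases}
\]
Set $\phi_2=d$ on $(-\infty,q]$, continue it by $\phi_2'=d$ on $[q,\infty)$, and
put $\phi_1=\phi_2-d$. Then $0\le\phi_i'\le2\ep/\ell$, and both components equal
$\ep/\ell+\ep/3$ on $[q+\ell,\infty)$. Together with \eqref{cbound}, this proves
(iii).

It remains to check (ii). Since
$\zeta(q)\le e^{y_0+4}(1+b(\ell+2))\le2e^{y_0+4}b\ell$, we have
$\ep/(\ell\zeta(q))\ge\gl_kA$. On $(-\infty,q)$, where $\phi_1=0$, it follows
that $\cA[\phi]\le0$. On $[-2,1]$ we have in addition $\gl_kA\le d\le h_0$, and
hence
\[
\cA_1[\phi]\le-a_0d\le-\gl_kF,\qquad
\cA_2[\phi]=-\frac{\ep}{\ell\zeta(q)}\le-\gl_kF.
\]
On $(q,q+\ell)$ we have $F=0$ and $\cA_2[\phi]=0$. By \eqref{low} and
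\eqref{kappa},
\begin{align*}
\cA_1[\phi]&=a(d-d')-\Psi(t_k,d)
\le\frac{a\ep}{\ell^2}\Bigl(2\tau-\frac12\gk\ep\tau^4\Bigr)+\frac{\gl_k}2\\
&=\gl_k(1+a)\rho\Bigl(2\tau-\frac12\gk\ep\tau^4\Bigr)+\frac{\gl_k}2\le\gl_k.
\end{align*}
Finally, $\cA[\phi]=0$ for $y>q+\ell$, whatever is done at later stages.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
We complete the counterexample to (c). By Lemma \ref{line} (iii), there are
continuous, compactly supported functions $\sigma_k$ with
$\sigma_k\ge(\phi_i^k)'$ for $i=1,2$, such that $\int\sigma_k$ and
$\max(1+c)\sigma_k$ are $O(2^{-k})$. Put
\[
\sigma=\frac{e^{-|y|}}{1+c}+|F'|+|t'|+\sum_{k\ge1}\sigma_k .
\]
This function is positive, continuous and integrable, and $(1+c)\sigma\to0$ as
$|y|\to\infty$.

Let $S=\int\sigma$. We work on the circle $\R/(S+1)\Z$, which can be rescaled to
$\T^1$, and identify $y\in\R$ with $x=\int_{-\infty}^y\sigma\in(0,S)$. Primes
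continue to denote $d/dy$. A function $f(y)$ with $|f'|\le\sigma$ is extended
continuously to $[0,S]$ and affinely to $[S,S+1]$. It becomes a function on the
circle with Lipschitz constant at most $S+1$. This applies to $F$, $t$,
$\phi_i^k$ and the components of
\[
w=(F+t,\,F).
\]
Note that $\|w\|\le N$. Define
\[
\Gamma_1(x,p)=\bigl(c(\sigma p-w_1')\bigr)_+,\qquad
\Gamma_2(x,p)=-(\sigma p-w_2')\qquad\text{for }0<x<S,
\]
and $\Gamma_1=\Gamma_2=0$ for $S\le x\le S+1$. These functions are continuous,
because $(1+c)\sigma\to0$. With $K=2S+3$, set
\[
G_1=\max\{\Gamma_1,|p|-K\}-B(t),\qquad G_2=\max\{\Gamma_2,|p|-K\}+t.
\]
They are continuous, and convex and coercive in $p$. Let $H$ be the Hamiltonian
of the resulting system \eqref{two}. On $(0,S)$ we have $H[w+z]\ge\cA[z]$ for
every $z$ of class $C^1$. For $z=0$ and $z=\phi^k$, the maxima defining $G_i$
are attained by $\Gamma_i$. For these $z$, therefore, $H[w+z]=\cA[z]$ almost
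everywhere in $(0,S)$ and $H[w+z]=0$ in $(S,S+1)$.

In particular, $w$ solves (P$_0$). Indeed, it is a subsolution almost
everywhere, it is a classical solution in $(0,S)$, and $H(x,p,w(x))\ge0$ for all
$p$ if $x\in[S,S+1]$. By Lemma \ref{bound}, $\|v^\gl-w\|\le N$.

By Lemma \ref{line} (ii) and (iii), $w+\phi^k-(T+2)\one$ is a subsolution of
\eqref{two} with $\gl=\gl_k$. Hence
\[
\min_{x,i}(v_i^{\gl_k}-w_i)\ge-T-2.
\]
On the other hand, consider $v_i^{\mu_k}-w_i-M\mu_k\chi_i$ for $-1<y\le Y_k$ and
$i=1,2$. It tends to $-\infty$ as $y\to-1$, is less than $-N$ at $y=Y_k$, and is
at least $-N$ at $(y,i)=(0,2)$. So it has an interior maximum. At a maximum
point, Lemmas \ref{max} and \ref{line} (i) give $v_i^{\mu_k}\le F-M$. Since
$w_i\ge F-T$, we conclude that
\[
\min_{x,i}(v_i^{\mu_k}-w_i)\le T-M=-T-3.
\]
Thus $(v^\gl)$ does not converge uniformly.
\end{proof}

\section{Irreducible coupling: an example}

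For two equations, a $C^2$ coupling with an everywhere irreducible Jacobian
matrix falls under case (3) of the introduction. For larger systems,
irreducibility is weaker than (3), and it turns out to be insufficient. Let
$m=4$ and
\begin{equation}\label{poly}
\begin{gathered}
B_1(u)=u_1-u_2+(u_1-u_4)^3,\\
B_2(u)=u_2-u_3,\qquad B_3(u)=u_3-u_4,\qquad B_4(u)=u_4-u_1.
\end{gathered}
\end{equation}
This coupling is monotone. Since $\partial B_i/\partial u_{i+1}=-1$, with
indices taken modulo $4$, the matrix $DB(u)$ is irreducible for every $u$.

\begin{theorem}\label{irr}
There exist $G_1,\dots,G_4\in C(\T^2\times\R^2)$, convex and coercive in $p$,
such that $H_i=G_i(x,p)+B_i(u)$ satisfies \emph{(H1)}, \emph{(H3)} and
\emph{(H4)}, but $v^\gl$ does not converge uniformly as $\gl\to0+$.
\end{theorem}

We work on $\R^2/18\Z^2$, which can be rescaled to $\T^2$. Its points are
written $(x,y)\in[-9,9]^2$, and $r=|y|$. Let $\Delta=\{r<x<3\}$, and fix a
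nonnegative $F\in C_c^1(\Delta)$ with $F\ge15$ on $[1,2]\times\{0\}$. Let $\cE$
be the complete metric space, under the uniform distance, of continuous
functions $e(x)$ that vanish outside $(0,1)$ and satisfy $0\le e(x)\le x$ in
$(0,1)$. Put
\[
\psi=\min\{1,(4-x)_+\}\,\min\{1,(2-r/x)_+\}\ \text{ if }x>0,\qquad
\psi=0\ \text{ if }x\le0.
\]
Given $e\in\cE$, define the continuous coefficients
\[
\beta=\psi\,\Bigl(\frac x3,\frac y3\Bigr),\qquad c=\psi\,(x-r)_+^3+e(x),
\]
and set
\begin{gather*}
\Gamma_1(p)=\max\{-cp_1,15|p_2|\},\qquad \Gamma_2(p)=\Gamma_3(p)=15|p_2|,
\qquad\Gamma_4(p)=\beta\cdot p,\\
G_i=\max\{\Gamma_i(p-DF),\,|p-DF|-30\}.
\end{gather*}
Then (H1) and (H3) hold, and $F\one$ solves (P$_0$). We write
\[
\omega_\gl(e)=\min_{(x,y),\,i}\,(v_i^\gl-F).
\]

\begin{lemma}\label{caseI}
If $e=0$ near $x=0$, then $\liminf_{\gl\to0}\omega_\gl(e)\ge0$.
\end{lemma}

\begin{proof}
Let $\Theta=1-r/x$ in $\Delta$ and $\Theta=0$ elsewhere, and put
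$\zeta_4=(x^{-3}-3^{-3})\Theta$ in $\Delta$. Choose nonnegative
$\zeta_2,\zeta_3\in C_c^1(\Delta)$ with $\zeta_2>0$ on $\supp F$ and $\zeta_3>0$
on $\supp\zeta_2$. After multiplying first $\zeta_3$ and then $\zeta_2$ by small
positive constants, we have
\[
\gamma_i:=\zeta_{i+1}-\zeta_i-15|\partial_y\zeta_i|>0
\quad\text{on }\supp\zeta_i,\quad i=2,3.
\]
Choose $A>0$ so that $A\min\{\zeta_2,\gamma_2,\gamma_3,\Theta/27\}\ge F$ on
$\supp F$.

For $0<x<3$, let $d(x)=\min\{2x,A\gl(x^{-3}-3^{-3})\}$, and let $x_\gl$ be the
point at which the two expressions agree. Then $x_\gl\to0$ as $\gl\to0$. We take
$\gl$ so small that $e=0$ on $[0,x_\gl]$ and $x>x_\gl$ on $\supp\zeta_3$. Define
\[
\phi_1=-8\min\{|x|,x_\gl\},\qquad
\phi_i=\phi_1+A\gl\zeta_i\ \ (i=2,3),\qquad \phi_4=\phi_1+d\,\Theta.
\]
As $\gl\to0$ we have $\|\phi\|\to0$. For small $\gl$ we also have $|d'|\le7$,
and hence $|D\phi_i|\le20$.

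We claim that $\Gamma_i(D\phi_i)+B_i(\phi)\le-\gl F$ almost everywhere.
For $i=1$, the term $\Gamma_1(D\phi_1)$ vanishes unless $0<x<x_\gl$, and there it
is at most $8(x-r)_+^3=(\phi_4-\phi_1)^3$. So the left side is at most
$-A\gl\zeta_2$. For $i=2,3$, the left side equals $-A\gl\gamma_i$ on
$\supp\zeta_i$ and is nonpositive elsewhere. For $i=4$, outside $\Delta$ it
equals $\beta\cdot D\phi_1\le0$. In $\Delta$ we have $\psi=1$ and
$\beta\cdot D\Theta=0$, so it equals
\[
\frac x3\,\partial_x\phi_1+\Theta\Bigl(\frac x3d'+d\Bigr)=
\begin{cases}
\frac83x(\Theta-1)\le0&\text{if }x<x_\gl,\\[2pt]
-A\gl\Theta/27&\text{if }x>x_\gl.
\end{cases}
\]
This proves the claim.

For small $\gl$ we also have $|D\phi_i|-30+B_i(\phi)\le-1\le-\gl F$. Therefore
$F\one+\phi-\|\phi\|\one$ is a subsolution of \eqref{P}, and
$\omega_\gl(e)\ge-2\|\phi\|$.
\end{proof}

\begin{lemma}\label{caseII}
If $e(x)=x$ for small $x>0$, then $\omega_\gl(e)\le-1$ for all small $\gl$.
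\end{lemma}

\begin{proof}
For $0<x<2$, put $c_0(x)=c(x,0)=x^3+e(x)$ and
\[
E(x)=\frac{15}{x^3}\int_0^x\frac{s^3}{c_0(s)}\,ds.
\]
Then $0<E\le15x^{-2}$, and $E$ is bounded because $c_0(x)\ge x$ near $0$. Choose
$\chi\in C^1((0,2))$ that tends to $+\infty$ at both ends and satisfies
$\chi'\ge-15/c_0$, with equality on $(0,1]$. We have
\[
\frac x3(\chi'+E')+E=\frac x3\Bigl(\chi'+\frac{15}{c_0}\Bigr)\ge0.
\]
On the strip $U=\{0<x<2\}$, define
\begin{align*}
X_1&=\chi+r,&X_2&=\chi+12+E\,(3x-r)_+^2/450,\\
X_3&=\chi+11+E\,(3x-r)_+/15,&X_4&=\chi+10+E\min\{1,(3-r/x)_+\}.
\end{align*}
We estimate $I_i=\Gamma_i(p)+X_i-X_{i+1}$, with $X_5=X_1$, for $p$ in the
subdifferential of $X_i$.

For $i=4$ and $r<2x$, we have
\[
I_4=\psi\,\frac x3(\chi'+E')+E+10-r\ge1.
\]
For $r\ge2x$ we have $\beta=0$, and again $I_4\ge10-r\ge1$.

For $i=2,3$, the subdifferential is empty when $r=0$. If $0<r<3x$, then
$\Gamma_3(p)=E$ and $\Gamma_2(p)=E(3x-r)/15$, so $I_i\ge1$. If $r\ge3x$, then
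$I_i\ge X_i-X_{i+1}=1$.

For $i=1$, note that $X_2-X_1\le12+9x^2E/450\le13$. The subdifferential is empty
when $r=9$. If $0<r<9$, then $\Gamma_1(p)\ge15|p_2|=15$. If $r=0$ and $x\le1$,
then $\Gamma_1(p)\ge-c_0\chi'=15$. In both cases $I_1\ge2$. On the remaining
segment $(1,2)\times\{0\}$ we have $I_1\ge-13\ge2-F$.

Since $X_4-X_1$ is bounded, $\gl^3(X_1-X_4)^3\ge-\gl$ for small $\gl$. As the
$\Gamma_i$ are positively homogeneous, we obtain
\[
H[F\one+\gl X]\ge\gl(1-F)\one\quad\text{in }U
\]
in the viscosity sense. The function $v_i^\gl-F-\gl X_i$ attains its maximum
over $U\times\I$, because $X_i\ge\chi$. By Lemma \ref{max}, $v_i^\gl-F\le-1$ at
a maximum point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
For fixed $\gl\in(0,1]$, the solutions $v^\gl$ are bounded and equi-Lipschitz as
$e$ ranges over $\cE$. By stability and uniqueness, $\omega_\gl$ is continuous
on $\cE$. Hence, for each integer $k\ge1$, the sets
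\[
\bigcup_{0<\gl<1/k}\{e:\omega_\gl(e)>-1/3\}\quad\text{and}\quad
\bigcup_{0<\gl<1/k}\{e:\omega_\gl(e)<-2/3\}
\]
are open. Any modification of $e$ within $\cE$ on $[0,\delta]$ has size at most
$\delta$, so Lemmas \ref{caseI} and \ref{caseII} show that these sets are dense.
By Baire's theorem, some $e$ belongs to all of them. For this $e$, the numbers
$\omega_\gl(e)$ have no limit as $\gl\to0$.
\end{proof}

We do not know whether there is such an example with three equations, nor
whether the functions $G_i$ in Theorems \ref{iff} and \ref{irr} can be taken
smooth.

\section{Convergence without solvability of the limit system}

If $v^\gl$ stays bounded along some sequence $\gl\to0$, then (H4) follows by
compactness. So $\|v^\gl\|\to\infty$ whenever (H4) fails. For convex systems,
the leading term nevertheless has a limit.

\begin{theorem}\label{resc}
Assume \emph{(H1)}--\emph{(H3)}. Then $\gl v^\gl$ converges in $C(\T^n)^m$ as
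$\gl\to0+$.
\end{theorem}

For scalar control problems and for dynamic programming operators, the
uniqueness of the uniform cluster point of the rescaled values was proved by
Cannarsa, Gaubert, Mendico and Quincampoix \cite{CGMQ}. The half-lines of
subsolutions in \eqref{half} below are the counterpart of their sub-invariant
half-lines.

\begin{proof}
Let $C_0=\max_{x,i}|H_i(x,0,0)|$. Comparison with constants gives
$\|\gl v^\gl\|\le C_0$, so that $H[v^\gl]\le C_0\one$. For $\gl\le1$, (H2)
yields
\[
H[\gl v^\gl]\le\gl H[v^\gl]+(1-\gl)H[0]\le C_0\one
\quad\text{almost everywhere}.
\]
Hence the family $(\gl v^\gl)_{0<\gl\le1}$ is equi-Lipschitz. Let $W$ be the
uniform limit of $\gl_kv^{\gl_k}$ for some sequence $\gl_k\to0$.

We claim that, for every $\mu>0$ and $s\ge0$,
\begin{equation}\label{half}
H[v^\mu+sW]\le-\mu v^\mu\quad\text{in }\T^n.
\end{equation}
Indeed, for large $k$ we have $\theta_k=s\gl_k\le1$, and (H2) gives
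\[
H[(1-\theta_k)v^\mu+\theta_kv^{\gl_k}]\le-(1-\theta_k)\mu v^\mu+\theta_kC_0\one.
\]
Letting $k\to\infty$, we obtain \eqref{half} by stability.

Now let $0<\gl<\mu$, and put $\ep=\|\mu v^\mu-W\|$ and
$\phi=v^\mu+(\gl^{-1}-\mu^{-1})W$. By \eqref{half},
\[
\gl\phi+H[\phi]\le\gl\phi-\mu v^\mu=(1-\gl/\mu)(W-\mu v^\mu)\le\ep\one.
\]
Thus $\phi-\gl^{-1}\ep\one$ is a subsolution of \eqref{P}, and
\[
\gl v^\gl\ge\gl\phi-\ep\one\ge W-2\ep\one.
\]
Taking $\mu=\gl_k$ with $k$ large, we see that every accumulation point of
$\gl v^\gl$ lies above $W$. Since $W$ was an arbitrary accumulation point, there
is only one.
\end{proof}

In general the next term has no limit, even when it is bounded. Let
$g(s)=(2+\sin\log s)/s$ for $s\ge1$, extended to $s<1$ by its tangent line at
$1$. This function is positive, decreasing and convex, so
\[
H_1=|p|-1+g(u_2-u_1),\qquad H_2=|p|-2
\]
satisfy (H1)--(H3). The solution of \eqref{P} is constant in $x$, with
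$v_2^\gl=2/\gl$. The difference $s=v_2^\gl-v_1^\gl$ satisfies $\gl s=1+g(s)$,
whence $\gl s\to1$ and
\[
v_1^\gl-\frac1\gl=-\frac{g(s)}\gl=-2+\sin\log\gl+o(1)\quad\text{as }\gl\to0+.
\]

\end{document}
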